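\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\advance\topmargin by -2.2cm
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}\medskip}
\newcommand{\LWH}[1]{{\bf (LWH$_{#1}$)}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{\indent Proposition}
\newtheorem{lem}{\indent Lemma}
\newtheorem{cor}{\indent Corollary}

\begin{document}

\title{Strongly degenerate time inhomogeneous SDEs: sharp bounds on the logarithmic derivatives of densities. Application to a Hodgkin-Huxley system.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"opfner, L\"ocherbach and Thieullen proved that a degenerate time inhomogeneous diffusion with locally smooth coefficients has a continuous density $p$ near every point where the weak H\"ormander condition holds. This density may vanish on open sets. Under the same assumptions we prove that $|\partial^\beta p|\le C\,p\,(1+|\log p|)^{r|\beta|}$, uniformly in the starting point, where $r$ is the weight of the brackets needed to span the space. It follows that $p$ decays at least like $\exp(-c\,{\rm dist}^{-1/(r-1)})$ at its zeros. Both exponents are optimal for every $r\ge4$ other than $7$. For $r=5,9,13,\dots$ they are optimal already with one dimensional additive noise. The estimate applies throughout the interior of the state space of the stochastic Hodgkin-Huxley model.
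\end{abstract}

\section{Introduction}

Consider a diffusion in $\R^m$ whose coefficients depend on time and are smooth but not globally Lipschitz, and whose noise acts on few components. The main theorem of H\"opfner, L\"ocherbach and Thieullen \cite[Theorem 1]{HLT} states that its position at time $t$ has a continuous density $p$ near each point where the weak H\"ormander condition is satisfied. We keep their assumptions and ask how fast $p$ can vary in proportion to its own size. Give weight one to the diffusion fields and weight two to the drift, and suppose that the brackets of weight at most $r$ span $\R^m$. We prove that
\begin{equation}\label{intro}
|\partial^\beta p(y)|\le C_\beta\; p(y)\,\big(1+|\log p(y)|\big)^{r|\beta|}
\end{equation}
for all multi-indices $\beta$, locally uniformly in $y$ and uniformly in the starting point. For each $r\ge4$, $r\ne7$, we construct a single density for which the power of the logarithm is attained at every order of differentiation. We do not determine the best power for $r\in\{2,3,7\}$.

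The question arises naturally from the neuron models of \cite{HLT}. Statistical inference involves the score $\nabla\log p$, and recurrence arguments need regions where $p$ is bounded from below. But a strongly degenerate density can vanish inside the state space, as it does for the Hodgkin-Huxley model, so the score cannot be controlled by a lower bound on $p$. Inequality \eqref{intro} needs no such bound. It gives stretched exponential moments for the score and the optimal rate of decay of $p$ at its zeros. It also shows that $p$ stays positive around $y$ on a ball whose radius is a negative power of $|\log p(y)|$.

The smoothness of $p$ is not new: it follows from H\"ormander's theorem \cite{Ho} applied to the forward equation. Quantitative bounds on derivatives of densities go back to Kusuoka and Stroock \cite{KS2,KS3}; see Rey \cite{Rey} for time dependent coefficients. They compare the derivatives with a constant or with a Gaussian majorant, and not with $p$. The representation of derivatives by Malliavin weights, combined with H\"older's inequality, gives moments of the score and bounds of the type $C_\varepsilon p^{1-\varepsilon}$; see \cite{AT,BC} for results of this kind. Logarithmic bounds are known under additional structure. In the elliptic case they are due, among others, to Hamilton \cite{Ha}, to Stroock and Turetsky \cite{ST}, and to Souplet and Zhang \cite{SZ}, whose local estimate corresponds to $r=|\beta|=1$. Degenerate versions exist for kinetic systems \cite{GW}, under a generalized curvature-dimension inequality \cite{BB}, and for sub-Riemannian heat kernels in small time away from abnormal geodesics \cite{NS}. We know of no earlier bound of the form \eqref{intro} under H\"ormander's condition alone.

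The difficulty is that the usual Malliavin weights are unbounded, so that their tails dominate where $p$ is very small. We cut a time interval of length about $1/n$ into about $n$ steps of length $1/n^2$. On each step we integrate by parts only a fraction $O(1/n)$ of the derivative, and only on an event where the weight is bounded. The derivative is used up except with probability $e^{-cn}$, and we finally take $n$ of the order of $|\log p|$. The expansion along brackets used within one step comes from \cite{KS3}, and the reduction to finitely many Gaussian variables from Bismut \cite{Bi}. The device of counting the steps on which a smooth part of the noise is available is borrowed from Bally and Rey \cite{BR,Rey}.

Section \ref{models} fixes the equations and the assumptions. Section \ref{densities} contains the main estimate and its consequences, and Section \ref{optimal} the examples showing optimality. In Section \ref{appl} we treat SDEs with internal variables and the Hodgkin-Huxley system. The integration by parts on one step is proved in the appendix (Section \ref{app}).

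\section{The models}\label{models}

Let $W^1,\dots,W^d$ be independent Brownian motions. We study the equation in $\R^m$
\begin{equation}\label{sde}
dX_s=b(s,X_s)\,ds+\sum_{j=1}^d\sigma_j(s,X_s)\,dW^j_s,\qquad X_0=x .
\end{equation}
The setting of \cite{HLT} is $d=1$ with $\sigma$ independent of time. The assumptions are those of that paper.

\medskip
{\bf (H1)} There are compact boxes $K_1\subset K_2\subset\cdots$, with union $E$, such that for $x\in E$ equation \eqref{sde} has a unique strong solution, and its exit times from $K_n$ tend to infinity almost surely.

{\bf (H2)} For all $n$ and $T$, the coefficients are smooth, with bounded derivatives of every order, on $[0,T]\times K_n$.

\medskip
The SDEs with internal variables and random input of \cite{HLT} form the subclass
\begin{equation}\label{internal}
\begin{aligned}
dX_{1,s}&=J_1(X_{1,s},\dots,X_{m-1,s})\,ds+dX_{m,s},\\
dX_{i,s}&=J_i(X_{1,s},X_{i,s})\,ds,\qquad 2\le i\le m-1,\\
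dX_{m,s}&=b_m(s,X_{m,s})\,ds+\sigma(X_{m,s})\,dW_s,
\end{aligned}
\end{equation}
where $J_i(x_1,x_i)=-a_i(x_1)x_i+b_i(x_1)$ and $0\le b_i\le a_i$. The input $X_m$ lives in an open interval $U$ on which $\sigma>0$, and $E=\R\times[0,1]^{m-2}\times U$.

Throughout, $\partial^\beta$ is a derivative in the space variables and $B_R(y)$ is an open ball. The positive constants $c$ and $C$ may change from line to line.

\section{Densities for (\ref{sde}) and their logarithmic derivatives}\label{densities}

\subsection{The local H\"ormander condition with weights}\label{sec:hoer}

Let $\tilde b=b-\frac12\sum_j(\sigma_j\cdot\nabla)\sigma_j$ be the Stratonovich drift, and consider the vector fields on space-time
$$A_0=\partial_s+\tilde b\cdot\nabla,\qquad A_j=\sigma_j\cdot\nabla,\quad 1\le j\le d .$$
For a word $\alpha=(j,i_1,\dots,i_l)$ with $l\ge 0$, $1\le j\le d$ and $0\le i_1,\dots,i_l\le d$, put
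$$V_\alpha=[A_{i_l},\dots,[A_{i_2},[A_{i_1},A_j]]\dots].$$
The weight $\|\alpha\|$ is the number of letters of $\alpha$, each zero being counted twice. The fields $V_\alpha$ have no component along $\partial_s$, and we view them as functions with values in $\R^m$.

\medskip
\LWH{r} This condition holds at $(t,y)$ if the vectors $V_\alpha(t,y)$, $\|\alpha\|\le r$, span $\R^m$.

\medskip
The condition is open. By the Jacobi identity, every iterated bracket of $A_0,\dots,A_d$ other than $A_0$ itself is a linear combination of fields $V_\alpha$ of the same weight. Hence, for $t>0$ and $y\in{\rm int}(E)$, condition {\bf (LWH)} of \cite{HLT} holds at $(t,y)$ if and only if \LWH{r} holds there for some $r$.

We shall use that \LWH{r} is unchanged when $A_0$ is replaced by $\pm A_0+\sum_{j\ge1}f_jA_j$ with smooth $f_j$. Indeed, let ${\cal V}_w$ be the $C^\infty$-module generated by the $V_\alpha$ with $\|\alpha\|\le w$. Since $[fA_j,V]=f[A_j,V]-(Vf)A_j$, bracketing with the new drift maps ${\cal V}_w$ into ${\cal V}_{w+2}$. So the new modules are contained in the old ones, and the converse follows by symmetry.

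\subsection{Local densities for (\ref{sde})}

\begin{theo}\label{main}
Assume {\bf (H1)} and {\bf (H2)}. Let $t>0$, and let $K\subset{\rm int}(E)$ be a compact set such that \LWH{r} holds at $(t,y)$ for all $y\in K$. For every $x\in E$, the variable $X_t$ has a $C^\infty$ density $p=p_{0,t}(x,\cdot)$ on a neighborhood of $K$. For every $k\ge0$ there is a constant $C_k$, independent of $x$, such that $p\le C_0$ on $K$ and
\begin{equation}\label{est}
|\partial^\beta p(y)|\le C_k\;p(y)\,\big(1+|\log p(y)|\big)^{rk},\qquad y\in K,\ |\beta|=k .
\end{equation}
The right hand side is understood to be zero where $p(y)=0$.
\end{theo}

The lower semi-continuity in $x$ obtained in \cite[Theorem 2]{HLT} can also be strengthened.

\begin{theo}\label{cont}
Under the assumptions of Theorem \ref{main}, every derivative $\partial_y^\beta p_{0,t}(x,y)$ is jointly continuous on $E\times K$.
\end{theo}

\begin{cor}\label{cor}
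In Theorem \ref{main}, let $K$ be a closed ball and $r\ge2$. Put $M=eC_0$ and $\ell=\log(M/p)\in[1,\infty]$. The following statements hold on $K$, with constants independent of $x$.

a) The function $\ell^{\,1-r}$ is Lipschitz. In particular,
\begin{align}
p(y)&\le M\exp\big(-c\,|y-y'|^{-1/(r-1)}\big)&&\mbox{if } p(y')=0,\label{decay}\\
p(y')&\ge p(y)^2/M&&\mbox{if } |y-y'|\le c\,\ell(y)^{1-r}.\label{harnack}
\end{align}

b) For every $a>0$, the function $p^a$ is $C^\infty$ in the interior of $K$.

c) $\E_x\big[\exp\big(c\,|\nabla\log p(X_t)|^{1/r}\big)\,;\,X_t\in K\big]\le C$.
\end{cor}

We derive Theorem \ref{main} from an estimate which holds for all nonnegative local solutions of a parabolic H\"ormander equation.

\begin{prop}\label{pde}
Let $A_0,\dots,A_d$ be smooth fields of the above form which satisfy \LWH{r} at every point of an open set $D\subset\R\times\R^m$. Let $c_0\in C^\infty(D)$, let $K\subset D$ be compact, and let $k\ge1$. There is a constant $C$ with the following property. Every nonnegative measure $u$ of mass at most one on $D$ which solves
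\begin{equation}\label{backward}
\Big(A_0+\frac12\sum_{j=1}^dA_j^2+c_0\Big)u=0
\end{equation}
is a smooth function, and on $K$
\begin{equation}\label{nform}
|\partial^\beta u|\le C\,\big(n^{rk}\,u+e^{-n}\big)\qquad\mbox{for all } |\beta|\le k \mbox{ and all real } n\ge1 .
\end{equation}
\end{prop}

Its proof reduces to the uniform situation where
\begin{equation}\label{unif}
\tilde b,\sigma_j\in C_b^\infty(\R\times\R^m)\qquad\mbox{and}\qquad\sum_{\|\alpha\|\le r}V_\alpha V_\alpha^*\ge c\,I\ \mbox{ everywhere}.
\end{equation}
In this situation we write $\varphi_{s,s'}$ for the stochastic flow of \eqref{sde} and $P_{s,s'}f=\E[f\circ\varphi_{s,s'}]$. The flow is smooth, and its derivatives have moments of all orders, bounded uniformly in the base point and in $s\le s'\le s+1$ (see \cite[Chapter 4]{Ku}). The following lemma is proved in the appendix.

\begin{lem}\label{step}
Assume \eqref{unif} and fix $k\ge1$. There are $h_0,\kappa,C>0$ such that, for all $s\in\R$ and $0<h\le h_0$, one can construct a random smooth map $\phi$ with the law of $\varphi_{s,s+h^2}$, and jointly measurable random variables $\chi(x)\in[0,1]$, $x\in\R^m$, with the following properties. For every $x$ we have $\PP(\chi(x)=1)\ge\kappa$, and
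\begin{equation}\label{ibp}
\Big|\E\big[\Psi(\chi(x))\;\partial^\beta(f\circ\phi)(x)\big]\Big|\le C\,\|\Psi\|_{C^k}\;h^{-rk}\;\E\big[f(\phi(x))\big]
\end{equation}
for all $|\beta|\le k$, all nonnegative $f\in C_b^\infty(\R^m)$, and all $\Psi\in C^\infty([0,1])$ with $\Psi(0)=0$.
\end{lem}

\noindent{\bf Proof of Proposition \ref{pde}.}

\noindent{\it Step 1. Reductions.} The Lie algebra generated by $A_0,\dots,A_d$ spans $\R^{1+m}$ on $D$. By H\"ormander's theorem \cite[Theorem 1.1]{Ho}, all distributional solutions of \eqref{backward} are therefore smooth. The integrable solutions form a closed subspace of $L^1(D)$. The closed graph theorem then gives
\begin{equation}\label{apriori}
\|u\|_{C^l(\overline{D'})}\le C(l,D')
\end{equation}
for every $l$ and every open set $D'$ with compact closure in $D$. We may thus shrink $D$ around $K$ whenever convenient.

After shrinking, the coefficients are restrictions of functions in $C_b^\infty$. The Feynman-Kac formula, with terminal value $1$ at a time beyond $D$, provides a smooth positive solution $u_0$ of \eqref{backward}. The ratio $u/u_0$ solves an equation of the same type with $c_0=0$ and with drift field $A_0+\sum_j(A_j\log u_0)A_j$. This preserves \LWH{r}. By the Leibniz rule it suffices to prove \eqref{nform} for the ratio, so we assume that $c_0=0$.

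Next choose open sets $K\subset D_1\Subset D_2\Subset D$. Multiply $\tilde b$ and the $\sigma_j$ by a function in $C_c^\infty(D)$ equal to $1$ near $\overline{D_2}$. Add $m$ diffusion fields $\vartheta\,\partial_i$, where $\vartheta\in C_b^\infty$ vanishes on $D_1$ and equals $1$ outside $D_2$. The equation is unchanged on $D_1$, and \eqref{unif} now holds.

\medskip\noindent{\it Step 2. An estimate for the semigroup.} Let $n$ be a large integer and put
$$h=\frac1n,\qquad N=n\lceil4/\kappa\rceil,\qquad T=Nh^2=\frac{\lceil4/\kappa\rceil}{n}.$$
We claim that for all $(s,x)$, all $|\beta|\le k$ and all nonnegative $f\in C_b^\infty(\R^m)$,
\begin{equation}\label{semigroup}
|\partial^\beta P_{s,s+T}f(x)|\le C\,n^{rk}\,P_{s,s+T}f(x)+C\,e^{-cn}\,\|f\|_{C^k}.
\end{equation}
We may assume $|\beta|\ge1$. Take independent pairs $(\phi^{(i)},\chi^{(i)})$, $1\le i\le N$, given by Lemma \ref{step} on the intervals $[s+(i-1)h^2,s+ih^2]$. Let $({\cal F}_i)$ be the filtration which they generate. Define
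$$\Phi_i=\phi^{(i)}\circ\dots\circ\phi^{(1)},\qquad Z_i=\Phi_i(x),\qquad f_i=P_{s+ih^2,s+T}f,$$
with $\Phi_0$ the identity. Since $\E[f_i\circ\phi^{(i)}]=f_{i-1}$, both $f_i(Z_i)$ and
$${\cal M}_i=\partial^\beta(f_i\circ\Phi_i)(x)$$
are martingales. Moreover ${\cal M}_0=\partial^\beta f_0(x)$ and $\E{\cal M}_N^2\le C\|f\|_{C^k}^2$.

Let $\chi_i=\chi^{(i)}(Z_{i-1})$ and $S_i=\chi_1+\dots+\chi_i$, with $S_0=0$. Fix a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$, and put $\theta_i=\psi(S_i/n)$. This is the fraction of the derivative not yet integrated by parts after $i$ steps. Finally let $\Theta_i=(\partial^\gamma\Phi_i(x))_{1\le|\gamma|\le k}$, and let $\varrho$ be the minimum of $N$ and of the first index $i$ with $|\Theta_i-\Theta_0|\ge1$. The martingale property gives
\begin{equation}\label{telescope}
\E[\theta_\varrho{\cal M}_\varrho]-{\cal M}_0=\sum_{i=1}^N\E\Big[1_{\{\varrho\ge i\}}\,\E\big[(\theta_i-\theta_{i-1}){\cal M}_i\,\big|\,{\cal F}_{i-1}\big]\Big].
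\end{equation}

On $\{\varrho\ge i\}$ the vector $\Theta_{i-1}$ is bounded by a constant. So by the chain rule
$${\cal M}_i=\sum_{|\gamma|\le k}\lambda_\gamma\;\partial^\gamma(f_i\circ\phi^{(i)})(Z_{i-1}),$$
where the $\lambda_\gamma$ are ${\cal F}_{i-1}$-measurable and $|\lambda_\gamma|\le C$. Also $\theta_i-\theta_{i-1}=\Psi(\chi_i)$ for the ${\cal F}_{i-1}$-measurable function
$$\Psi(a)=\psi\big((S_{i-1}+a)/n\big)-\psi\big(S_{i-1}/n\big),$$
which satisfies $\Psi(0)=0$ and $\|\Psi\|_{C^k([0,1])}\le C/n$. By \eqref{ibp}, the conditional expectation in \eqref{telescope} is at most $Cn^{-1}h^{-rk}f_{i-1}(Z_{i-1})$ in absolute value on $\{\varrho\ge i\}$. We have $\E f_{i-1}(Z_{i-1})=f_0(x)$ and $N\le Cn$. Hence the right hand side of \eqref{telescope} is bounded in absolute value by $Cn^{rk}f_0(x)$.

It remains to bound $\E[\theta_\varrho{\cal M}_\varrho]$. If $\theta_\varrho\ne0$, then $S_N<n$ or $\varrho<N$. From $\E[e^{-\chi_i}|{\cal F}_{i-1}]\le1-\kappa/2$ we get
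$$\PP(S_N<n)\le e^{n}e^{-N\kappa/2}\le e^{-n}.$$
The sequence $(\Theta_i)$ has the law of the process $(\partial^\gamma\varphi_{s,s'}(x))_{1\le|\gamma|\le k}$ sampled at the times $s'=s+ih^2$. This is an It\^o process whose coefficients are bounded by a constant until it has moved by $1$. The exponential martingale inequality yields $\PP(\varrho<N)\le Ce^{-c/T}\le Ce^{-cn}$. By the Cauchy-Schwarz inequality and $\E{\cal M}_\varrho^2\le\E{\cal M}_N^2$, we obtain $|\E[\theta_\varrho{\cal M}_\varrho]|\le Ce^{-cn}\|f\|_{C^k}$. This proves \eqref{semigroup}.

\medskip\noindent{\it Step 3. Localization.} Take a nonnegative $\zeta\in C_c^\infty(D_1)$ equal to $1$ on a neighborhood of $K$. Put $\bar u=\zeta u$ and $F=(A_0+\frac12\sum_jA_j^2)\bar u$. By \eqref{apriori}, $\bar u$ and $F$ are bounded in $C^k$ by a constant. In addition $F$ vanishes on a fixed neighborhood of $K$. With $f=\bar u(s+T,\cdot)$, It\^o's formula gives
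$$\bar u(s,\cdot)=P_{s,s+T}f-\int_s^{s+T}P_{s,s'}F(s',\cdot)\,ds' .$$
Let $(s,x)\in K$ and let $n$ be large. For $s'\le s+T$, the point $(s',\varphi_{s,s'}(x))$ belongs to the support of $F$ with probability at most $Ce^{-c/T}$. By the chain rule and the Cauchy-Schwarz inequality, the integral and its derivatives up to order $k$ at $x$ are bounded by $Ce^{-cn}$. Together with \eqref{semigroup} this shows that
$$|\partial^\beta u|\le C\,n^{rk}\,(u+e^{-cn})\qquad\mbox{on }K$$
for all integers $n\ge n_0$. Given a real $n'\ge1$, the choice $n=\max(n_0,\lceil2n'/c\rceil)$ gives \eqref{nform} for $n'$. \halmos

\noindent{\bf Proof of Theorem \ref{main}.} Let $D\subset(0,t+1)\times{\rm int}(E)$ be an open neighborhood of $\{t\}\times K$ on which \LWH{r} holds. The measure $\mu(ds,dy)=\PP_x(X_s\in dy)\,ds$ has mass at most $t+1$ on $D$. By It\^o's formula it is annihilated there by the adjoint of $A_0+\frac12\sum_jA_j^2$. This adjoint has the form
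$$-A_0+\sum_j({\rm div}\,\sigma_j)A_j+\frac12\sum_jA_j^2+c_0$$
with $c_0$ smooth. After reversing time we obtain an equation of type \eqref{backward}, which satisfies \LWH{r} by Section \ref{sec:hoer}. Proposition \ref{pde} applies to $\mu/(t+1)$, with constants independent of $x$. So $\mu$ has a smooth density $p(s,y)$ on $D$. The law of $X_s$ is weakly continuous in $s$, hence $p(t,\cdot)$ is a local density of $X_t$. It is bounded by \eqref{apriori}. If $p(t,y)>0$, inequality \eqref{est} follows from \eqref{nform} with $n=1+|\log p(t,y)|$. If $p(t,y)=0$, let $n\to\infty$. \halmos

\noindent{\bf Proof of Theorem \ref{cont}.} The set $E$ is a product of intervals. So for each $n$ there are $n'$ and $\eta>0$ such that $K_{n'}$ contains all points of $E$ within distance $\eta$ of $K_n$. Let $x_i\to x$ in $E$, and drive all the solutions by the same noise. Stop when $X^x$ leaves $K_n$ or when $|X^{x_i}-X^x|$ reaches $\eta$. Up to that time both solutions stay in $K_{n'}$, where the coefficients are Lipschitz. Gronwall's lemma and {\bf (H1)} then show that $X^{x_i}_t\to X^x_t$ in probability. By \eqref{apriori}, the functions $p_{0,t}(x_i,\cdot)$ form a relatively compact family in $C^\infty$ on a neighborhood of $K$. Their only possible limit is $p_{0,t}(x,\cdot)$. \halmos

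\noindent{\bf Proof of Corollary \ref{cor}.} On $\{p>0\}$ we have $|\nabla\ell|\le C\ell^r$, so the gradient of $\ell^{1-r}$ is bounded there. This function is continuous and vanishes on $\{p=0\}$. It is therefore Lipschitz on the convex set $K$, which gives \eqref{decay}. For $c$ small, the condition in \eqref{harnack} implies $\ell(y')\le2\ell(y)$, which is the stated inequality. For b), the chain rule gives $|\partial^\beta p^a|\le Cp^a\ell^{r|\beta|}$ on $\{p>0\}$. Thus all derivatives tend to zero at the zeros of $p$, and $p^a$ is smooth. For c) and $c$ small, the expectation is at most $\int_Kp\,e^{\ell/2}=\int_K\sqrt{Mp}$. \halmos

\section{Optimality of the exponent}\label{optimal}

\begin{theo}\label{sharp}
Let $r\ge4$ and $r\ne7$. There are an equation \eqref{sde} with constant $\sigma_j$, satisfying {\bf (H1)}, {\bf (H2)} with $E=\R^m$ and \LWH{r} at $(1,0)$, and a starting point $x$, such that $p=p_{0,1}(x,\cdot)$ vanishes at $0$ and
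\begin{equation}\label{limsup}
\limsup_{y\to0,\ p(y)>0}\ \frac{|\partial_m^kp(y)|}{p(y)\,|\log p(y)|^{rk}}>0\qquad\mbox{for every }k\ge1 .
\end{equation}
Moreover $p(y)\ge\exp\big(-C\,{\rm dist}(y,\{p=0\})^{-1/(r-1)}\big)>0$ along a sequence $y\to0$. If $r\equiv1\pmod4$, one can take $d=1$.
\end{theo}

In particular, Theorem \ref{main} and \eqref{decay} are sharp for infinitely many $r$ within the class of equations of \cite{HLT}. In all the examples the process waits in a region where the noise does not reach the other components. It then runs to the origin during a time of order $h$, following an extremal path to within a distance of order $h$. This has probability at least $e^{-C/h}$. The next lemma shows that such lower bounds are all that we need.

\begin{lem}\label{criterion}
Assume {\bf (H1)}, {\bf (H2)} and \LWH{r} at $(1,0)$, with $r\ge2$ and $0\in{\rm int}(E)$. Suppose that there is $C_*$ such that, for a sequence of values $h\to0$, the following event has probability at least $e^{-C_*/h}$: $|X_1|\le C_*h$, and $p$ vanishes at some point which differs from $X_1$ in the last coordinate only, and by at most $C_*h^{r-1}$. Then $p$ has the properties stated in Theorem \ref{sharp}.
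\end{lem}

\noindent{\bf Proof.} For small $h$ the ball of radius $C_*h$ has volume less than one. So there are points $y_h,y_h'\to0$, differing only in the last coordinate, with
$$p(y_h)\ge e^{-C_*/h},\qquad p(y_h')=0,\qquad|y_h-y_h'|\le C_*h^{r-1}.$$
This gives $p(0)=0$ and the lower bound along a sequence.

Suppose that \eqref{limsup} fails for some $k$. Put $A=C_*+2$, $n=A/h$, $\eta=1/(C_*A^r)$ and $\lambda=\eta n^r$. For small $h$ we have, on the segment from $y_h'$ to $y_h$,
$$|\partial_m^kp|\le\eta^k\,p\,|\log p|^{rk}\le\lambda^k\,(p+e^{-n}).$$
The second inequality holds because $p\le1$ there and $a|\log a|^{rk}$ increases on $[0,e^{-n}]$. Consequently
$$Q=e^{-n}+\sum_{i=0}^{k-1}\lambda^{-i}|\partial_m^ip|$$
satisfies $|\partial_mQ|\le\lambda Q$ almost everywhere on the segment. All derivatives of $p$ vanish at $y_h'$ by Theorem \ref{main}, so $Q(y_h')=e^{-n}$. Gronwall's lemma gives
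$$p(y_h)\le\exp\big(-n+\lambda C_*h^{r-1}\big)=e^{-(C_*+1)/h},$$
a contradiction. \halmos

\noindent{\bf Proof of Theorem \ref{sharp}.} Fix $\omega\in C_c^\infty((-1,1))$ with $0\le\omega\le1$ and $\omega=1$ near $0$. The systems below are smooth and triangular, so they satisfy {\bf (H1)} and {\bf (H2)}. We use the classical estimate
\begin{equation}\label{smallball}
\PP\Big(\sup_{s\le T}|W_s-vs|\le a\Big)\ge e^{-v^2T/2}\;\PP\Big(\sup_{s\le T}|W_s|\le a\Big)\ge c\,\exp\Big(-\frac{v^2T}2-\frac{\pi^2T}{8a^2}\Big),
\end{equation}
whose first part follows from the Cameron-Martin formula and symmetry.

\medskip\noindent{\it Case 1: $r=4j+1$ with $j\ge1$, and $d=1$.} Let $m=2j+1$. Consider the process $(V,Z_0,\dots,Z_{2j-1})$ starting from $(-3,0,\dots,0)$, where
$$dV_s=dW_s,\qquad dZ_{i,s}=(s-1)^i\,G_i(V_s)\,ds,\qquad G_i(v)=\int_{-\infty}^v\omega(a)\,a^{2j-1-i}\,da .$$
Write $\tau=s-1$. Near $v=0$ we have $[A_1,A_0]=\sum_i\tau^iv^{2j-1-i}\partial_{z_i}$. Further brackets with $A_0$ and $A_1$ differentiate this field in $\tau$ and in $v$. So at $\tau=v=0$ the direction $\partial_{z_i}$ is obtained with weight $3+2i+(2j-1-i)\le4j+1$, and \LWH{r} holds.

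For $h>0$ define the linear form $\Lambda_h(z)=\sum_i\binom{2j-1}{i}(-h)^{-i}z_i$. By the binomial formula, its value at time $1$ is
$$\Lambda_h(Z)=\int_0^1H(s-1,V_s)\,ds,\qquad H(\tau,v)=\int_{-\infty}^v\omega(a)\,(a-\tau/h)^{2j-1}\,da .$$
The difference $H(\tau,v)-H(\tau,\tau/h)$ lies between $0$ and $|v-\tau/h|^{2j}$. It vanishes if both $v$ and $\tau/h$ are at most $-1$. Hence $\Lambda_h(Z)\ge\mu_h:=\int_{-1}^0H(\tau,\tau/h)\,d\tau$, and $p=0$ on the half-space $\{\Lambda_h<\mu_h\}$ near the origin.

Consider the event
$$V\le-2\mbox{ on }[0,1-3h],\qquad|V_{1-3h}+3|\le h/2,\qquad\big|V_s-(s-1)/h\big|\le h\mbox{ on }[1-3h,1].$$
The first two conditions have probability at least $ch$, by the reflection principle. By \eqref{smallball}, the whole event has probability at least $e^{-C/h}$. On it, $|X_1|\le Ch$ and $\Lambda_h(Z)-\mu_h\le3h^{2j+1}$. The coefficient of the last coordinate in $\Lambda_h$ is $-h^{1-2j}$. Increasing that coordinate by $4h^{4j}=4h^{r-1}$ therefore leads into the half-space, and Lemma \ref{criterion} applies.

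\medskip\noindent{\it Case 2: $r=w$ with $w\ge4$ even.} Let $V^2$ and $V^3$ be independent Brownian motions starting from $0$ and $-3$. Consider $(V^2,V^3,Y)$ with
$$dY_s=\omega(V_s^3)\,(V_s^2)^{w-2}\,ds,\qquad Y_0=0 .$$
Bracketing $A_0$ with $\partial_{v_2}$ a total of $w-2$ times gives a nonzero multiple of $\partial_y$ near the origin. So \LWH{w} holds. Since $Y\ge0$, the density vanishes for $y<0$. By \eqref{smallball}, the event
$${\cal E}_h=\big\{V^3\le-2\mbox{ on }[0,1-h],\quad|V_1^3|\le h,\quad|V^2|\le h\mbox{ on }[1-h,1]\big\}$$
has probability at least $e^{-C/h}$. On it, $Y_1\le h^{w-1}$. Lemma \ref{criterion} applies.

\medskip\noindent{\it Case 3: $r=2w+3$ with $w\ge4$ even.} Add to the system of Case 2 an independent Brownian motion $V^1$ and three further components, all starting from $0$:
$$d\Xi_s=\omega(V_s^3)\,V_s^1\,ds,\qquad dZ_{1,s}=\Xi_s^2\,dY_s,\qquad dZ_{2,s}=\Xi_sY_s\,dY_s .$$
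The last coordinate is $Z_2$. Near the origin, the brackets contain $L=\partial_\xi$ with weight $3$, and a nonzero multiple of $L'=\partial_y+\xi^2\partial_{z_1}+\xi y\,\partial_{z_2}$ with weight $w$. We have $[L,[L,L']]=2\partial_{z_1}$ and $[L',[L,L']]=\partial_{z_2}$. These have weights $w+6\le r$ and $2w+3=r$, so \LWH{r} holds.

Let $1/h$ be an integer, and put $\gamma=h^{3-w}$. At time $1$,
\begin{equation}\label{square}
Z_1-2\gamma Z_2+\frac{\gamma^2}3\,Y^3=\int_0^1(\Xi_s-\gamma Y_s)^2\,dY_s\ \ge0 .
\end{equation}
So $p$ vanishes where the polynomial on the left is negative.

Condition on a path of $(V^2,V^3)$ in ${\cal E}_h$. Then $\Xi=Y=0$ up to time $1-h$. For $0\le\tau\le1/h$ and $s=1-h+h^2\tau$, put $v(\tau)=V^1_s/h$ and $\delta(\tau)=(\Xi_s-\gamma Y_s)/h^3$. The process $v$ is a Brownian motion, $\delta(0)=0$, and
$$\delta'(\tau)=\omega(V^3_s)\,\big(v(\tau)-a(\tau)\big),\qquad a(\tau)=(V_s^2/h)^{w-2}\in[0,1].$$
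We require that $|v(0)|\le1$, which has probability at least $ch$. On each interval $[i,i+1]$ we require that $v$ stay within distance $1$ of the affine function which goes from $v(i)$ to $-3$ if $\delta(i)\ge0$, and from $v(i)$ to $3$ if $\delta(i)<0$. Then $|v(i)|\le4$, so each of these $1/h$ requirements has conditional probability at least $c$. Together they have probability at least $e^{-C/h}$, and they imply $|v|\le5$ and $|\delta'|\le6$.

If $\delta(i-1)$ and $\delta(i)$ are both nonnegative, then $v\le-1$ on $[i,i+1]$, and $\delta$ is nonincreasing there. If both are negative, then $v\ge1$ and $\delta$ is nondecreasing there. In the remaining case $|\delta(i)|\le6$. By induction $|\delta|\le12$ on $[0,1/h]$.

On this event $|X_1|\le Ch$, and \eqref{square} is at most $144\,h^6Y_1\le144\,h^{w+5}$. Increasing $Z_2$ by $73\,h^{w+5}/\gamma=73\,h^{r-1}$ makes the polynomial negative. Lemma \ref{criterion} applies. The three cases cover all $r\ge4$ except $7$. \halmos

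Since \LWH{r} implies \LWH{r+1}, the best exponent for $r=7$ lies between $6$ and $7$. For $d=1$ and any $r\ge5$, it lies between $r-3$ and $r$. We do not know its exact value in the cases not covered by Theorem \ref{sharp}.

\section{SDEs with internal variables. Application to physiology}\label{appl}

For \eqref{internal}, write $J=(J_1,\dots,J_{m-1})$, and let $L_l$ be the result of bracketing $A_0$ with $A_1$ a total of $l$ times. This field has weight $l+2$. The computation in the proof of \cite[Theorem 3]{HLT} shows that $A_1,L_1,\dots,L_l$ span the same space as $\partial_1+\partial_m$ together with the vectors $(\partial_1^iJ,0)$, $1\le i\le l$. Let ${\bf D}=\det(\partial_1J,\dots,\partial_1^{m-1}J)$ be the determinant introduced in that paper. Theorem \ref{main} gives the following statement.

\begin{cor}\label{cor:internal}
If \eqref{internal} satisfies {\bf (H1)} and {\bf (H2)}, then for every $t>0$ the estimate \eqref{est} holds with $r=m+1$ on every compact subset of ${\rm int}(E)\cap\{{\bf D}\ne0\}$.
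\end{cor}

The stochastic Hodgkin-Huxley model is the case $m=5$. Its first four variables are the potential $v$ and the gating variables ${\sf n},{\sf m},{\sf h}$. The drifts are
$$J_1=-36\,{\sf n}^4(v+12)-120\,{\sf m}^3{\sf h}\,(v-120)-0.3\,(v-10.6)$$
and $J_{\sf j}=\alpha_{\sf j}(v)(1-{\sf j})-\beta_{\sf j}(v)\,{\sf j}$ for ${\sf j}\in\{{\sf n},{\sf m},{\sf h}\}$. Here
$$\alpha_{\sf n}(v)=\frac{0.1-0.01v}{e^{1-0.1v}-1},\qquad\alpha_{\sf m}(v)=\frac{2.5-0.1v}{e^{2.5-0.1v}-1},\qquad\beta_{\sf h}(v)=\frac1{e^{3-0.1v}+1},$$
while $\beta_{\sf n}$, $\beta_{\sf m}$ and $\alpha_{\sf h}$ are positive multiples of exponentials. Since $\beta_{\sf h}<1$, we have ${\sf h}_t\ge{\sf h}_0e^{-t}$. So when ${\sf h}_0>0$ the density does vanish on an open part of the state space.

For Ornstein-Uhlenbeck and Cox-Ingersoll-Ross inputs carrying an analytic signal, the weak H\"ormander condition is known to hold everywhere \cite{HLT2,HLT3}. The short argument below covers every smooth input.

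\begin{prop}
Assume that the stochastic Hodgkin-Huxley system satisfies {\bf (H1)} and {\bf (H2)}, and let $t>0$. For every $x\in E$, the variable $X_t$ has a $C^\infty$ density on ${\rm int}(E)$. On each compact subset $K$ of ${\rm int}(E)$ it satisfies \eqref{est} for some finite $r$, uniformly in $x$. If ${\bf D}\ne0$ on $K$, one can take $r=6$.
\end{prop}

\noindent{\bf Proof.} By compactness and Corollary \ref{cor:internal}, it suffices to show that the vectors $\partial_v^iJ$, $i\ge1$, span $\R^4$ at every interior point. Let $\eta$ be orthogonal to all of them. Fix the gating variables in $(0,1)$. The function $v\mapsto\langle\eta,J\rangle$ is meromorphic on $\mathbb C$, and all its derivatives vanish at one point. Hence it is constant. The functions $J_{\sf n}$, $J_{\sf m}$ and $J_{\sf h}$ do have poles, and these lie on the lines ${\rm Re}\,v=10$, $25$ and $30$ respectively, whereas $J_1$ is entire. So the last three components of $\eta$ vanish. The first one vanishes because $\partial_vJ_1\le-0.3$. \halmos

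\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{step}}

Let ${\sf B}$ be a $d$-dimensional Brownian motion on $[0,1]$. Let $(\eta_l)_{l\ge1}$ be an orthonormal basis of $L^2([0,1],\R^d)$ made of smooth functions, and let $q$ be an integer to be chosen in Step 2. For $g\in\R^q$ put
$${\sf B}^g_\tau={\sf B}_\tau+\sum_{l\le q}g_l\int_0^\tau\eta_l .$$
We denote its components by ${\sf B}^{g,j}$, $1\le j\le d$, and we set ${\sf B}^{g,0}_\tau=\tau$. For $h\le1$, let $\phi_\tau(x,g)$ solve
$$d\phi_\tau=h^2\,\tilde b(s+h^2\tau,\phi_\tau)\,d\tau+h\sum_{j=1}^d\sigma_j(s+h^2\tau,\phi_\tau)\circ d{\sf B}^{g,j}_\tau,\qquad\phi_0=x .$$

Call a family of random functions of $(x,g)$ {\it tame} if they are smooth, and if they and each of their derivatives have moments of all orders, bounded uniformly in $s$, $h$, $\tau$, $x$ and $|g|\le2$. We use the following standard facts on equations and stochastic integrals depending on parameters \cite[Chapters 3 and 4]{Ku}. The map $\phi_\tau$ has a version which is smooth in $(x,g)$. The families $\partial_x\phi_\tau$, $(\partial_x\phi_\tau)^{-1}$ and $\partial_g\phi_\tau$ are tame. Products of tame families are tame, and so are Lebesgue and It\^o integrals of adapted tame processes. By Sobolev's embedding, the $C^k$ norm of a tame family on $B_1(x)\times B_1(0)$ has bounded moments.

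\medskip\noindent{\it Step 1. Expansion of the derivative in $g$.} For a field $V$ put $Y_\tau[V]=(\partial_x\phi_\tau)^{-1}V(s+h^2\tau,\phi_\tau)$. Variation of constants and the Stratonovich chain rule give
\begin{align}
(\partial_x\phi_1)^{-1}\partial_{g_l}\phi_1&=h\sum_{j=1}^d\int_0^1Y_\tau[A_j]\;\eta_l^j(\tau)\,d\tau,\label{variation}\\
dY_\tau[V]&=h^2\,Y_\tau\big[[A_0,V]\big]\,d\tau+h\sum_{i=1}^dY_\tau\big[[A_i,V]\big]\circ d{\sf B}^{g,i}_\tau.\label{pullback}
\end{align}
Define iterated integrals by ${\cal I}_\emptyset=1$ and ${\cal I}_{(i,I)}(\tau,g)=\int_0^\tau{\cal I}_I\circ d{\sf B}^{g,i}$, for $0\le i\le d$. Iterating \eqref{pullback} until the weight exceeds $r$, we get
$$Y_\tau[A_j]=\sum_{I:\ \|(j,I)\|\le r}h^{\|(j,I)\|-1}\,V_{(j,I)}(s,x)\;{\cal I}_I(\tau,g)+h^r\,{\cal R}_j(\tau).$$
The remainder ${\cal R}_j$ is a finite sum of iterated integrals of processes $Y[V_\alpha]$ with $\|\alpha\|\in\{r+1,r+2\}$, multiplied by $1$ or $h$. Converting these to It\^o integrals by means of \eqref{pullback} shows that ${\cal R}_j$ is tame.

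Let $\nu$ be the number of words of weight at most $r$. Let ${\sf V}(s,x)$ be the $m\times\nu$ matrix with columns $V_\alpha$, and let ${\sf H}$ be the diagonal matrix with entries $h^{\|\alpha\|}$. Let ${\sf M}(g)$ be the $\nu\times q$ matrix with entries
$${\sf M}_{(j,I),l}(g)=\int_0^1{\cal I}_I(\tau,g)\,\eta^j_l(\tau)\,d\tau .$$
It is tame and does not depend on $(s,h,x)$. By \eqref{variation}, $(\partial_x\phi_1)^{-1}\partial_g\phi_1={\sf V}{\sf H}{\sf M}+h^{r+1}{\cal R}$ with ${\cal R}$ tame. By \eqref{unif}, the right inverse ${\sf V}^+={\sf V}^*({\sf V}{\sf V}^*)^{-1}$ belongs to $C_b^\infty$. Therefore ${\sf R}=h^r{\sf H}^{-1}{\sf V}^+{\cal R}$ is tame, and
\begin{equation}\label{factor}
\partial_g\phi_1=\partial_x\phi_1\;{\sf V}\,{\sf H}\,{\sf N},\qquad{\sf N}={\sf M}+h{\sf R}.
\end{equation}

\medskip\noindent{\it Step 2. A right inverse on an event of positive probability.} Almost surely, the functions ${\cal I}_I(\cdot,0)$ on $[0,1]$ are linearly independent. To see this, fix a set of full probability on which the covariations of these processes with the ${\sf B}^j$ are limits along one deterministic sequence of partitions. Suppose that a finite combination $\sum_Ia_I{\cal I}_I$ vanishes identically, and argue by induction on the maximal length of $I$. Evaluation at $0$ gives $a_\emptyset=0$. For $j\ge1$, taking the covariation with ${\sf B}^j$ and differentiating gives $\sum_Ia_{(j,I)}{\cal I}_I\equiv0$, so that all $a_{(j,I)}$ vanish. Differentiating what is left gives $\sum_Ia_{(0,I)}{\cal I}_I\equiv0$, so that all $a_{(0,I)}$ vanish as well.

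The row $(j,I)$ of ${\sf M}(0)$ consists of the first $q$ coefficients, in the basis $(\eta_l)$, of the function with $j$-th component ${\cal I}_I(\cdot,0)$ and other components zero. These $\nu$ functions are almost surely independent. We can thus fix $q$ so that ${\sf M}(0)$ has rank $\nu$ with probability at least $3/4$.

Put $\hat g=(\int_0^1\eta_l\cdot d{\sf B})_{l\le q}$. For a constant $C_1$, let $G(x)$ be the event that
$${\sf M}(0){\sf M}(0)^*\ge C_1^{-2}I,\qquad|\hat g|\le C_1,\qquad\|{\sf M}\|_{C^k}+\|{\sf R}\|_{C^k}\le C_1,$$
the norms being taken on $B_1(x)\times B_1(0)$. By tameness we can fix $C_1$ so that $\PP(G(x))\ge1/2$ for all $s$, $h$ and $x$. Since $k\ge1$, there is $h_0\in(0,1)$, depending only on $C_1$ and on the dimensions, such that on $G(x)$ and for $h\le h_0$ we have ${\sf N}{\sf N}^*\ge(2C_1)^{-2}I$ on $B_1(x)\times B_{h_0}(0)$. On this set define the $q\times m$ matrix
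$${\sf U}={\sf N}^*({\sf N}{\sf N}^*)^{-1}\,{\sf H}^{-1}\,{\sf V}^+ .$$
By \eqref{factor} it satisfies
\begin{equation}\label{U}
\partial_g\phi_1\;{\sf U}=\partial_x\phi_1,\qquad\|{\sf U}\|_{C^k}\le C\,h^{-r}.
\end{equation}

\medskip\noindent{\it Step 3. Integration by parts.} Let $\Gamma$ be a standard Gaussian vector in $\R^q$ independent of ${\sf B}$, and put ${\sf g}=\Gamma-\hat g$. The process ${\sf B}^{\sf g}$ is obtained from ${\sf B}$ by replacing its first $q$ Gaussian coefficients by $\Gamma$. Hence it is a Brownian motion. Conditionally on ${\sf B}$, the vector ${\sf g}$ has the density
$$\pi(g)=(2\pi)^{-q/2}\,e^{-|g+\hat g|^2/2}.$$
Set $\phi=\phi_1(\cdot,{\sf g})$. To identify its law, write $\phi_1(\cdot,0)={\cal S}({\sf B})$ for a measurable map ${\cal S}$ on Wiener space. For each fixed $g$, Girsanov's theorem and pathwise uniqueness give $\phi_1(\cdot,g)={\cal S}({\sf B}^g)$ almost surely. Since ${\sf g}$ has a conditional density, Fubini's theorem gives $\phi={\cal S}({\sf B}^{\sf g})$ almost surely. By Brownian scaling, $\phi$ has the law of $\varphi_{s,s+h^2}$.

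Choose $\chi_0\in C_c^\infty(B_{h_0}(0))$ with values in $[0,1]$ and equal to $1$ on $B_{h_0/2}(0)$. Define
$$\chi(x)=1_{G(x)}\;\chi_0({\sf g}).$$
On $G(x)$, the density $\pi$ is bounded from below on $B_{h_0}(0)$ by a positive constant, and its derivatives are bounded. In particular $\PP(\chi(x)=1)\ge\kappa$ for a constant $\kappa>0$.

Since $\Psi(0)=0$, the expectation on the left of \eqref{ibp} equals
$$\E\Big[1_{G(x)}\;\partial_{x'}^\beta\int a_0(g)\,f(\phi_1(x',g))\,dg\;\Big|_{x'=x}\Big],\qquad a_0=\Psi(\chi_0)\,\pi .$$
Fix ${\sf B}$ in $G(x)$, and let ${\sf U}_i$ be the $i$-th column of ${\sf U}$. By \eqref{U} we have $\partial_{x'_i}(f\circ\phi_1)={\sf U}_i\cdot\nabla_g(f\circ\phi_1)$. So, for $x'\in B_1(x)$ and any smooth $a(x',g)$ which vanishes for $g$ outside the support of $\chi_0$,
$$\partial_{x'_i}\int a\;f\circ\phi_1\;dg=\int\big(\partial_{x'_i}a-{\rm div}_g(a\,{\sf U}_i)\big)\;f\circ\phi_1\;dg .$$
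Apply this $|\beta|\le k$ times, starting from $a_0$. By \eqref{U}, the resulting amplitude is supported in $B_{h_0}(0)$ and bounded by $C\|\Psi\|_{C^k}h^{-rk}$. It is therefore bounded by $C\|\Psi\|_{C^k}h^{-rk}\,\pi(g)$, with a larger constant. Since $f\ge0$ and $\E\int f(\phi_1(x,g))\,\pi(g)\,dg=\E f(\phi(x))$, we obtain \eqref{ibp}. \halmos

\end{document}
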